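\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Listing 6-Cycles by Replacing One Node at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Vassilevska Williams and Zhou (2024) proved that $t$ (non-induced) $6$-cycles of an $n$-node undirected graph can be listed deterministically in $\tilde O(n^2+t)$ time.
We give a short, self-contained proof, with running time $O(n^2+t\log n)$.
The algorithm finds the cycles in which every node is one of the four smallest common neighbors of the two nodes next to it, and reaches all other cycles by replacing one node at a time.
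It needs no color-coding, no case analysis over types of paths, and no binary search over subgraphs.
\end{abstract}

\section{Introduction}

A listing algorithm is as fast as one can reasonably hope when it costs no more than finding a single answer, plus a little for each answer printed. This paper gives a simple algorithm of this kind for cycles of length six.

The input is a simple undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges, together with an integer $t\ge 1$. To \emph{list $t$ $6$-cycles} means to output $t$ distinct $6$-cycles of $G$, or every one of them if there are fewer than $t$. Cycles are regarded as subgraphs and may have chords.

\paragraph*{Known results on detecting and listing even cycles.}
For each fixed $k$, a $2k$-cycle can be detected in $O(n^2)$ time, as shown by Yuster and Zwick \cite{YZ97}. For $4$-cycles, a folklore algorithm turns this into an $O(n^2+t)$ bound for listing (see \cite{AKLS23,JX23}). Jin, Vassilevska Williams and Zhou \cite{JVZ24} obtained $\tilde O(n^2+t)$ for $6$-cycles, where $\tilde O$ hides polylogarithmic factors. In terms of $m$, Vassilevska Williams and Westover \cite{VW25} list $6$-cycles in $\tilde O(m^{8/5}+t)$ time, and Nakos, Ngo and Panayi \cite{NNP26} extend this to a bound for every even length.

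A very recent preprint \cite{Even26} also treats the listing of even cycles. Its title suggests that the cost of detection plus output suffices for every even length. We have seen only fragments of it, so we cannot compare the two arguments, and we claim no priority over it.

\paragraph*{Our results.}
We reprove the main theorem of \cite{JVZ24}, with slightly smaller logarithmic factors.

\begin{theorem}[List $t$ 6-cycles]
\label{thm:main}
Given an $n$-node simple undirected graph and an integer $t\ge1$, one can list $t$ $6$-cycles deterministically in $O(n^2+t\log n)$ time.
\end{theorem}

As in \cite{JVZ24}, we view a $6$-cycle as two $3$-edge paths with the same ends. We cannot afford to generate all such paths, since too many of them overlap. For example, join one node to every node of $n^{4/5}$ disjoint cliques of size $n^{1/5}$. This graph has $\Omega(n^{11/5})$ paths with three edges, but only $O(n^2)$ $6$-cycles.

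The proof in \cite{JVZ24} deals with this by color-coding the graph \cite{AYZ95}, compressing the paths into three tables, bounding the size of each table, and combining the tables in four cases. This lists all the cycles. Listing only $t$ of them then takes a binary search over induced subgraphs and a second algorithm for the cycles through a given node.

We instead \emph{discard} the troublesome paths. Between any two nodes we keep just the first four $2$-edge paths. Then each surviving $3$-edge path overlaps only $O(1)$ others with the same ends, so we can afford to try all pairs. Some cycles are missed, but each missed cycle differs in a single node from a cycle with a smaller sum of labels, so a depth-first search recovers them all. The whole proof consists of one induction and two short counts.

\paragraph*{Further related works.}
Several ingredients have precedents. The table of common neighbors and the bound on its size (Lemma~\ref{lem:wedges}) come from \cite[Lemma~2.3]{JVZ24}. We prove the bound by a direct count in place of their minimum-degree argument; for graphs with no $6$-cycle see also \cite[Lemma~3.10]{GS20}. Keeping a few representative paths for each pair of nodes goes back to Monien \cite{Mon85}. Our early paths are relatives of the table $R$ of \cite{JVZ24} and of the admissible paths of Conlon, Janzer and Lee \cite{CJL21}. The difference is that we keep four common neighbors of a pair even when it has many more. Generating all solutions by undoing the steps of a local search is the idea behind the reverse search of Avis and Fukuda \cite{AF96}. The proof below uses no result from these papers.

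\section{Algorithm for Graphs with Few Wedges}
\label{sec:few}

Let $V=\{1,\dots,n\}$. A \emph{wedge} is an ordered triple $(x,y,z)$ of distinct nodes with $xy,yz\in E$. Two nodes of a $6$-cycle are \emph{opposite} if they are three steps apart along it, so a $6$-cycle has six ordered pairs of opposite nodes. This section proves the following lemma, and Section~\ref{sec:general} removes the dependence on $W$.

\begin{lemma}
\label{lem:few}
If $G$ has $W$ wedges, one can list $t$ $6$-cycles deterministically in $O(n^2+W+t\log n)$ time.
\end{lemma}

\subsection{Stage I: Build the Lists}

For distinct nodes $x,z$, let $L_{x,z}$ be the array of their common neighbors in increasing order. A wedge $(x,y,z)$ is \emph{early} if $y$ is among the first four entries of $L_{x,z}$, and \emph{late} otherwise. Reversing a wedge does not change its type, and there are at most $4n^2$ early wedges. A path $a-b-c-d$ on four distinct nodes is \emph{early} if both $(a,b,c)$ and $(b,c,d)$ are early. Let $F_{x,y}$ be the list of all $z$ such that $(x,y,z)$ is an early wedge.

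To build these lists, take $y=1,\dots,n$ in turn. For each ordered pair $x,z$ of distinct neighbors of $y$, append $y$ to $L_{x,z}$; if $L_{x,z}$ now has at most four entries, also append $z$ to $F_{x,y}$. This takes $O(n^2+W)$ time.

\subsection{Stage II: Find Cycles and Replace Nodes}

Algorithm~\ref{alg} generates each early path once and files it in a bucket $B_{a,d}$ according to its two ends. The set $S$ of reported cycles is kept in a balanced search tree, where a cycle is represented by the lexicographically least of its twelve node sequences.

\begin{algorithm}[H]
\caption{Report $6$-cycles}
\label{alg}
\DontPrintSemicolon
\SetKwFunction{Visit}{Visit}
\SetKwProg{Proc}{Procedure}{:}{}
Let $S$ and all buckets $B_{a,d}$ be empty\;
\For{each early wedge $(a,b,c)$ and each $d\in F_{b,c}$ with $d\ne a$}{
  \For{each $(b',c')\in B_{a,d}$}{
    \lIf{$\{b,c\}\cap\{b',c'\}=\varnothing$}{\Visit{$a-b-c-d-c'-b'-a$}\label{line:test}}
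  }
  Add $(b,c)$ to $B_{a,d}$\;
}
\BlankLine
\Proc{\Visit{$C$}}{
  \lIf{$C\in S$}{\Return}
  Report $C$ and add it to $S$; if now $|S|=t$, halt the whole algorithm\;
  \For{each node $y$ of $C$, whose two neighbors along $C$ we call $x$ and $z$}{
    \For{each $y'$ among the (at most) four entries right after $y$ in $L_{x,z}$}{
      \lIf{$y'$ is not on $C$}{\Visit{$C$ with $y$ replaced by $y'$}\label{line:replace}}
    }
  }
}
\end{algorithm}

\medskip
Every argument of \texttt{Visit} is a $6$-cycle, and no cycle is reported twice. It remains to show that if the algorithm ends with $|S|<t$, then every $6$-cycle $C$ has been visited. We use induction on the sum of the nodes of $C$.

Suppose that all wedges along $C$ are early, and take opposite nodes $a,d$ of $C$. Both halves of $C$ from $a$ to $d$ are early paths, so Line~\ref{line:test} visits $C$ when the second half arrives at $B_{a,d}$.

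Otherwise $C$ contains a late wedge $(x,y,z)$. Consider the four entries right before $y$ in $L_{x,z}$. None of them is $x$, $y$ or $z$, and $C$ has only three other nodes, so one of these entries, say $y_0$, is not on $C$. Replacing $y$ by $y_0<y$ gives a $6$-cycle $C_0$ with a smaller sum, which is visited by induction. Now $y$ is among the four entries right after $y_0$ in $L_{x,z}$, and $y$ is not on $C_0$. Hence the first visit to $C_0$ visits $C$ on Line~\ref{line:replace}.

\subsection{Bounding the Running Time}

\paragraph*{Calls to \texttt{Visit}.}
At most $t$ distinct cycles are ever visited. Line~\ref{line:test} visits each of them at most six times, once per ordered pair $(a,d)$ of opposite nodes. Line~\ref{line:replace} makes at most $6\cdot4=24$ calls per reported cycle. So there are at most $30t$ calls. Each takes $O(\log n)$ time of its own, to search $S$ and to locate six nodes in their sorted arrays.

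\paragraph*{The main loop.}
Fix $a\ne d$ and another node $w$. At most four early paths have the form $a-w-c-d$, because $c$ must be among the first four entries of $L_{w,d}$. Likewise, at most four have the form $a-b-w-d$. A path has two inner nodes, and therefore
\begin{center}
\emph{each path arriving at a bucket fails the test on Line~\ref{line:test} at most $16$ times.}
\end{center}
In particular, once a bucket holds $17$ paths, each further arrival passes the test at least once. We saw that the test is passed at most $6t$ times in total. Hence at most $17n^2+6t$ paths arrive at buckets, and $O(n^2+t)$ tests are made. Running through the early wedges, and skipping $d=a$ at most once for each, costs another $O(n^2)$.

Stage II thus takes $O(n^2+t\log n)$ time, and Lemma~\ref{lem:few} is proved. \qed

\section{Algorithm for General Graphs}
\label{sec:general}

A graph with too many wedges has more cycles than we need, so we may drop some of its edges.

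\begin{lemma}
\label{lem:wedges}
An $n$-node graph with exactly $T$ $6$-cycles has at most $5n^2+6T$ wedges.
\end{lemma}

\begin{proof}
Fix distinct nodes $x,y$. Let $s$ be the number of late wedges of the form $(x,y,z)$, and let $T_{x,y}$ be the number of $6$-cycles in which $x$ and $y$ are opposite. For any two such late wedges $(x,y,z)$ and $(x,y,z')$, both $L_{x,z}$ and $L_{x,z'}$ have at least five entries. So we can pick $u\in L_{x,z}\setminus\{y,z'\}$ and then $u'\in L_{x,z'}\setminus\{y,z,u\}$, which gives the $6$-cycle
\[
  x-u-z-y-z'-u'-x .
\]
Here $x$ is opposite to $y$, and different pairs $\{z,z'\}$ give different cycles, since $z,z'$ are the neighbors of $y$ along the cycle. Thus $s\le 1+\binom{s}{2}\le 1+T_{x,y}$. Summing over the ordered pairs $(x,y)$ shows that at most $n^2+6T$ wedges are late. At most $4n^2$ are early.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
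Start with the empty graph $G'$ on $V$ and insert the edges of $G$ one by one. Stop when the edges run out or when the number of wedges, $\sum_v \deg_{G'}(v)(\deg_{G'}(v)-1)$, is at least $5n^2+6t$. Each insertion updates this number in $O(1)$ time and raises it by at most $4n$. So in $O(n^2)$ time we obtain a subgraph $G'$ with $O(n^2+t)$ wedges. Either $G'=G$, or $G'$ has at least $t$ $6$-cycles by Lemma~\ref{lem:wedges}. In both cases it suffices to list $t$ $6$-cycles of $G'$, which Lemma~\ref{lem:few} does in $O(n^2+t\log n)$ time.
\end{proof}

\begin{remark}
The algorithm uses $O(n^2+t)$ words of memory, and the factor $\log n$ comes only from the searches in \texttt{Visit}. On a word RAM with $O(n^6)$ words of uninitialized memory, the time drops to $O(n^2+t)$. In Stage~I, record the position of $y$ in $L_{x,z}$ in an array indexed by $(x,y,z)$. Store $S$ in an array indexed by $6$-tuples, using the standard method for constant-time access to an array that was never initialized \cite[Exercise~2.12]{AHU74}.
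\end{remark}

\begin{thebibliography}{99}

\bibitem{AKLS23}
A.~Abboud, S.~Khoury, O.~Leibowitz, and R.~Safier.
Listing 4-cycles. In \emph{FSTTCS}, 2023.

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem{AF96}
D.~Avis and K.~Fukuda.
Reverse search for enumeration. \emph{Discrete Appl. Math.}, 65, 1996.

\bibitem{CJL21}
D.~Conlon, O.~Janzer, and J.~Lee.
More on the extremal number of subdivisions. \emph{Combinatorica}, 41, 2021.

\bibitem{GS20}
L.~Gishboliner and A.~Shapira.
A generalized Tur\'an problem and its applications. arXiv:1712.00831, 2017.

\bibitem{JVZ24}
C.~Jin, V.~Vassilevska Williams, and R.~Zhou.
Listing 6-cycles. In \emph{SOSA}, 2024. arXiv:2310.14575.

\bibitem{JX23}
C.~Jin and Y.~Xu.
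Removing additive structure in 3SUM-based reductions. In \emph{STOC}, 2023.

\bibitem{Even26}
Listing even cycles --- all for the price of one (plus shipping).
Preprint, arXiv:2612.44451.

\bibitem{Mon85}
B.~Monien.
How to find long paths efficiently. \emph{Ann. Discrete Math.}, 25, 1985.

\bibitem{NNP26}
V.~Nakos, H.~Q. Ngo, and A.~Panayi.
Listing even cycles faster than the submodular-width barrier. arXiv:2605.30564, 2026.

\bibitem{VW25}
V.~Vassilevska Williams and A.~Westover.
Listing 6-cycles in sparse graphs. In \emph{ITCS}, 2025. arXiv:2411.07499.

\bibitem{YZ97}
R.~Yuster and U.~Zwick.
Finding even cycles even faster. \emph{SIAM J. Discrete Math.}, 10(2), 1997.

\end{thebibliography}

\end{document}
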